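\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\lk}{\operatorname{lk}}

\title{Stacked spheres, edge elimination and tight triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A triangulated manifold is tight if the homology of each induced subcomplex injects into the homology of the manifold. Effenberger proved that in dimensions $d=2$ and $d\geq 4$ every $2$-neighborly triangulation with stacked vertex links is tight. His proof and its later generalizations rest on polyhedral Morse theory. We give a proof of about one page that works directly from the definition of simplicial homology. A single move, which generalizes the flip of an edge, removes from a chain the vertices that its boundary does not use. The same move also covers stacked $3$-manifolds.
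\end{abstract}

\section{Introduction and results}
\label{sec:intro}

Tight embeddings first arose in differential geometry, as the embeddings of least total absolute curvature, see \cite{Kuiper}. Their polyhedral theory goes back to Banchoff \cite{Banchoff} and K\"uhnel \cite{Kuehnel95}. For triangulations the notion reads as follows.

\begin{definition}[tight triangulation \cite{Kuehnel95}]
\label{def:tight}
Let $\F$ be a field and let $M$ be a connected triangulated manifold on $n$ vertices, realized as a subcomplex of the simplex $\Delta^{n-1}\subset E^{n-1}$. Then $M$ is \emph{$\F$-tight} if the map
\[
H_i(|M|\cap h;\F)\longrightarrow H_i(|M|;\F)
\]
is injective for all $i$ and all open or closed half-spaces $h$. \emph{Tight} means $\F_2$-tight.
\end{definition}

Manifolds are closed unless a boundary is mentioned. We call $M$ \emph{$2$-neighborly} if any two vertices span an edge, and \emph{$\F$-orientable} if its facets can be oriented so that their sum $[M]$ is a cycle over $\F$. The second condition always holds for $\F=\F_2$. Both conditions are necessary for $\F$-tightness \cite{BD}. This paper concerns a class in which they are also sufficient.

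\begin{definition}[stacked sphere, Walkup's class \cite{Walkup}]
\label{def:stacked}
Let $d\geq 2$.
\begin{enumerate}[(i)]
\item A \emph{stacked $(d-1)$-sphere} is a complex obtained from $\partial\Delta^d$ in finitely many steps, each of which replaces a facet by the cone over its boundary with a new apex.
\item The class $\K(d)$ consists of the triangulated $d$-manifolds in which every vertex link is a stacked $(d-1)$-sphere.
\end{enumerate}
\end{definition}

Effenberger \cite[Thm.~3.2]{Eff} showed that the $2$-neighborly members of $\K(d)$ are tight for $d=2$ and $d\geq 4$. This settled, for $d\geq4$, the conjecture of Lutz, Sulanke and Swartz \cite[Conj.~13]{LSS} that tight-neighborly triangulations are tight.

His proof has three stages. First comes a vanishing theorem for the homology of induced subcomplexes of stacked spheres. Excision and exact sequences then turn it into a statement about the critical points of polyhedral Morse functions. Finally, a lacunary principle shows that these functions are perfect. Bagchi and Datta \cite{BD} extended the theorem to $k$-stellated links by averaging the Morse numbers into a \emph{mu-vector}. Bagchi \cite{Bagchi15} gave a short proof for $k$-stacked manifolds, which draws on the Morse inequalities for the mu-vector and on Alexander and Poincar\'e duality. These two proofs also begin with the homology of induced subcomplexes of the links and then transfer the information to the manifold.

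We prove Effenberger's theorem (Theorem~\ref{thm:main}), over every field for which $M$ is orientable, with one local move in place of these stages:
\begin{quote}
in all simplices of a chain that contain the edge $vu$, replace $vu$ by the path $vw+wu$.
\end{quote}
The stacking order of the link of $v$ tells us how to choose $u$. No homology group of a link is computed, and no Morse theory, relative homology, exact sequence or duality theorem is used. Nor do we need Kalai's structure theorem for $\K(d)$ \cite{Kalai}.

The ingredients have well-known ancestors. Treating one vertex at a time comes from Morse theory, and our Lemma~\ref{lem:elim} is the counterpart for chains of Effenberger's result that there are no critical points of index $2,\dots,d-2$. The stacking order is a perfect elimination order in the sense of chordal graphs \cite{Dirac,FG}, and Kalai \cite[Thm.~8.5]{Kalai} related stacked spheres to such graphs; see \cite{BP} for versions of these orders in higher dimensions. Removing a face from a cycle by filling in its link is a device used by Adiprasito, Nevo and Samper \cite[Sects.~5 and 6]{ANS}. The contribution here is to apply an explicit move of this kind to the edges of the manifold itself, with a separate order at each vertex, so that tightness follows directly.

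Section~\ref{sec:chains} expresses tightness in terms of chains, and Section~\ref{sec:main} contains the proof. In Section~\ref{sec:tn} we deduce the statement on tight-neighborly triangulations and apply the move in dimension three.

\section{Simplicial chains and tightness}
\label{sec:chains}

Let $V$ be the vertex set of $M$. For $W\subseteq V$, the \emph{induced subcomplex} $M[W]$ consists of the faces of $M$ contained in $W$.

We recall the standard reduction to these subcomplexes. Let $W$ be the set of vertices in a half-space $h$. The complement of $h$ is convex, so every point of $|M|\cap h$ has a positive barycentric coordinate at some vertex of $W$. Move the point along a straight line to the point obtained by setting its coordinates outside $W$ to zero and rescaling. This is a deformation retraction of $|M|\cap h$ onto $|M[W]|$. Every $W$ arises from some $h$. Hence $M$ is $\F$-tight if and only if, for all $W\subseteq V$,
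\begin{equation}
\label{eq:tight}
\text{every cycle of $M[W]$ that bounds in $M$ also bounds in $M[W]$.}
\end{equation}

Chains have coefficients in $\F$. The \emph{vertices} and \emph{edges} of a chain are those of the simplices that occur in it with non-zero coefficient. We write an oriented simplex as the exterior product $v_0v_1\cdots v_j$ of its vertices, so that a product with a repeated vertex is zero. With the convention $\partial v=1$, the boundary operator satisfies $\partial(va)=a-v\,\partial a$ for each vertex $v$ and each chain $a$. Three applications of this rule give
\begin{equation}
\label{eq:move}
\partial(vwu\,a)=(vw+wu-vu)\,a\qquad\text{whenever }\partial a=0.
\end{equation}

\section{Tightness of $2$-neighborly members of $\K(d)$}
\label{sec:main}

\begin{theorem}[Effenberger \cite{Eff}]
\label{thm:main}
Let $M$ be a $2$-neighborly member of $\K(d)$, where $d=2$ or $d\geq 4$. Then $M$ is $\F$-tight for every field $\F$ over which it is orientable. In particular, $M$ is tight.
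\end{theorem}

Order the vertices of each stacked sphere by their appearance in some fixed construction as in Definition~\ref{def:stacked}, beginning with the vertices of $\partial\Delta^d$ in any order. The orders on different vertex links need not be compatible. We use just one property of them.

\begin{lemma}
\label{lem:order}
In a stacked $(d-1)$-sphere, a vertex $u$ together with any set of at most $d-2$ of its earlier neighbors spans a face.
\end{lemma}

\begin{proof}
When $u$ first appears, its link is the boundary of a simplex with $d$ vertices, and every neighbor that it acquires afterwards is later than $u$. So the set in question is a face at that moment. It has at most $d-1$ vertices, and the subsequent steps remove only faces with $d$ vertices.
\end{proof}

The next lemma contains the move. It may help to think of $c$ as a triangulated disc with an interior vertex $v$. In that case the move flips an edge $vu$, and we flip until $v$ is gone.

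\begin{lemma}
\label{lem:elim}
Let $M\in\K(d)$, let $U\subseteq V$, and let $c$ be a $j$-chain of $M[U]$ with $2\leq j\leq d-2$. Then $M[U]$ has a $(j+1)$-chain $b$ such that every vertex of $c+\partial b$ is a vertex of $\partial c$.
\end{lemma}

\begin{proof}
Let $v$ be a vertex of $c$ but not of $\partial c$. We add to $c$ a boundary in $M[U]$ which deletes an edge at $v$ and creates neither a new edge at $v$ nor a new vertex. This suffices: $\partial c$ does not change, repeating the step makes $v$ disappear from $c$, and we conclude by induction on the number of vertices of $c$.

Among the edges $vu$ of $c$, take the one for which $u$ is last in the order of $\lk(v)$. Write
\[
c=vu\,a+c',
\]
where $a\neq0$ is a $(j-2)$-chain avoiding $v$ and $u$, and $vu$ is not an edge of $c'$. The terms of $\partial c$ that contain both $v$ and $u$ add up to $vu\,\partial a$. As $v$ is not a vertex of $\partial c$, it follows that $\partial a=0$.

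Since $j\geq2$, we can pick a vertex $w$ of $a$. All vertices of $a$ are neighbors of $u$ in $\lk(v)$, and they are earlier than $u$ by the choice of $u$. Each simplex of $wa$ consists of $j\leq d-2$ of them. By Lemma~\ref{lem:order}, $wu\,a$ is a chain of $\lk(v)$, so $vwu\,a$ is a chain of $M[U]$. By (\ref{eq:move}),
\[
c+\partial(vwu\,a)=(vw+wu)\,a+c'.
\]
This chain does not have the edge $vu$, and all its vertices and all its edges at $v$ already belong to $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We verify (\ref{eq:tight}), and may assume $\emptyset\neq W\neq V$. In degree $0$ it holds because $M[W]$ is connected, and in degree $d$ there are no non-zero boundaries. So let $z$ be an $i$-cycle of $M[W]$ with $1\leq i\leq d-1$, and let $z=\partial c$ in $M$. The following cases are exhaustive; for $d=2$ only the last one occurs.

\smallskip
\emph{Case $i=1$, $d\geq4$.} Apply Lemma~\ref{lem:elim} to $c$ with $U=V$. The chain $c+\partial b$ lies in $M[W]$ and has boundary $z$.

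\smallskip
\emph{Case $2\leq i\leq d-2$.} Apply Lemma~\ref{lem:elim} to $z$ with $U=W$. The chain $z+\partial b$ has no vertices, so $z=-\partial b$ bounds in $M[W]$.

\smallskip
\emph{Case $i=d-1$.} Orient the facets as in $[M]$, and let $v\notin W$. A $(d-1)$-face containing $v$ does not occur in $z$, so its two facets have the same coefficient in $c$. As $\lk(v)$ is a sphere of positive dimension, any two facets containing $v$ are joined by a sequence of such adjacencies. Thus they all have the same coefficient $\lambda_v$. By $2$-neighborliness, any two vertices outside $W$ lie in a common facet, so $\lambda_v=\lambda$ does not depend on $v$. The chain $c-\lambda[M]$ lies in $M[W]$ and has boundary $z$.
\end{proof}

\begin{remark}
\label{rem:scope}\hfill
\begin{enumerate}[(i)]
\item The proof never divides. For orientable $M$ it therefore gives (\ref{eq:tight}) over the integers as well.
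\item For a given $j\geq2$, the proof of Lemma~\ref{lem:elim} applies to any finite simplicial complex whose vertex links can be ordered so that each vertex spans a face with any set of at most $j$ of its earlier neighbors.
\end{enumerate}
\end{remark}

Examples covered by Theorem~\ref{thm:main} include the members of dimension $d\geq4$ of the infinite series of K\"uhnel \cite{Kuehnel86} and of Datta and Singh \cite{DS}.

\section{Tight-neighborly triangulations and dimension three}
\label{sec:tn}

The application that motivated Theorem~\ref{thm:main} concerns triangulations that are extremal for their first Betti number.

\begin{definition}[tight-neighborly triangulation \cite{LSS}, cf.\ \cite{DM}]
A connected triangulated $d$-manifold $M$ on $n$ vertices, $d\geq3$, is \emph{tight-neighborly} if
\[
\binom{n-d-1}{2}=\binom{d+2}{2}\beta_1(M;\F_2).
\]
\end{definition}

As in \cite{Eff}, this numerical condition is tied to Walkup's class by the following result, which played no part in Section~\ref{sec:main}.

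\begin{theorem}[Novik and Swartz {\cite[Thm.~5.2]{NS}}]
\label{thm:NS}
Let $M$ be a connected $\F$-orientable triangulated $d$-manifold, $d\geq4$, with $n$ vertices and $f_1$ edges. Then
\[
f_1-(d+1)n+\binom{d+2}{2}\geq\binom{d+2}{2}\beta_1(M;\F),
\]
with equality if and only if $M\in\K(d)$.
\end{theorem}

\begin{corollary}[{\cite[Cor.~4.4]{Eff}}]
Every tight-neighborly triangulation of dimension $d\geq4$ is tight.
\end{corollary}

\begin{proof}
Take $\F=\F_2$. The left-hand side in Theorem~\ref{thm:NS} is at most $\binom{n-d-1}{2}$, with equality exactly when $f_1=\binom n2$. For a tight-neighborly $M$ both inequalities must be equalities. So $M$ is a $2$-neighborly member of $\K(d)$, and Theorem~\ref{thm:main} applies.
\end{proof}

For $d=3$ the range of $j$ in Lemma~\ref{lem:elim} is empty, and Theorem~\ref{thm:main} does fail. As noted in \cite{Eff}, the boundary of the cyclic $4$-polytope on six vertices is a $2$-neighborly sphere in $\K(3)$ with an empty triangle. The move becomes available again if we may use the tetrahedra of a suitable $4$-manifold bounded by $M$.

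A \emph{stacked ball} is obtained from a simplex by repeatedly attaching a cone with a new apex over a facet of the boundary. A triangulated $3$-manifold is \emph{stacked} if it is the boundary of a triangulated $4$-manifold whose vertex links are stacked $3$-balls. The following statement is known through computations of mu-vectors, see \cite{BD,BDSS} and the case $k=1$ of Conjecture~A in \cite{Bagchi15}. Here it needs no computation.

\begin{theorem}
Every $2$-neighborly, $\F$-orientable, stacked $3$-manifold $M$ is $\F$-tight.
\end{theorem}

\begin{proof}
Degrees $0$, $2$ and $3$ are treated as in the proof of Theorem~\ref{thm:main}. So let $z$ be a $1$-cycle of $M[W]$ with $z=\partial c$ in $M$, and let $M=\partial N$, where the vertex links of $N$ are stacked balls. In a stacked ball each vertex spans a face with all its earlier neighbors. By Remark~\ref{rem:scope}(ii), the conclusion of Lemma~\ref{lem:elim} holds for $c$ in $N$, and so $z$ bounds a $2$-chain of $N[W]$. All edges of a stacked $3$-ball lie in its boundary, so all triangles of $N$ lie in $M$. Hence this $2$-chain belongs to $M[W]$.
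\end{proof}

Conversely, every $\F$-tight triangulated $3$-manifold is stacked, by a theorem of Bagchi, Datta and Spreer \cite{BDS}.

\end{document}
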